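\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand\thesubsection{(\alph{subsection})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\td}{td}

\title{The parametric integration of Lotka--Volterra systems\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maier solved a nine-parameter family of three-dimensional Lotka--Volterra systems by writing the state and the time as functions of a `new time'. His solution is extended to the \emph{nested} systems, which have $d(d+3)/2$ parameters in dimension $d$, and a converse is proved. Suppose that a system, of any dimension and with any growth rates, has a subsystem satisfying explicit non-resonance conditions. Then no rational or quasi-monomial change of time makes its general solution expressible by quadratures, linear differential equations and abelian functions. It follows that in every family defined by equal coefficients or absent interactions, a generic member can be integrated in this way if and only if it is nested. The count $d(d+3)/2$ is shown to be the largest possible for systems with no vanishing relative coefficient. Examples include May--Leonard and ABC systems, some of them completely integrable.
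\end{abstract}

\section{Introduction}

\subsection{Background}

The Lotka--Volterra equations
\begin{equation}\label{eq:LV}
\dot x_i=x_i\Bigl(a_{i0}+\sum_{j=1}^d a_{ij}x_j\Bigr),\qquad i=1,\dots,d,
\end{equation}
are a standard model of $d$ interacting populations, and they also describe coupled laser modes and chemical reactions. The dot denotes $\dd/\dd\tau$, the $a_{i0}$ are the growth rates, and all coefficients may be complex.

Few of these systems have solutions that are known functions of $\tau$. More can be solved once $\tau$ is replaced by a \emph{new time} $t$, defined along each trajectory by
\begin{equation}\label{eq:newtime}
\dd t=h(x)\,x_1^{\gamma_1}\cdots x_d^{\gamma_d}\,\dd\tau .
\end{equation}
Here $h\ne0$ is a rational function and the $\gamma_i$ are complex numbers. The possible new times include $\tau$ itself, every rational function of the state that is not a first integral, and the quasi-monomial times of Brenig \& Goriely (1989).

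For `known' functions we take the \emph{classical} functions of Painlev\'e and Umemura (Umemura 1988). They are built from $t$ in finitely many steps by algebraic operations, differentiation, quadratures, the solution of linear differential equations, and substitution into abelian functions. Incomplete beta, hypergeometric and elliptic functions are thus allowed, in any composition. We call \eqref{eq:LV} \emph{parametrically integrable} if, for some new time \eqref{eq:newtime}, the $x_i$ are classical functions of $t$ for a set of initial points of positive measure. In that case $\tau$ is classical too. The aim of this paper is to decide which systems have this property.

It helps to treat growth rates and interactions alike. Introduce a species $0$ with $x_0=1$ and $a_{0j}=0$ for all $j$, and put
\begin{equation}\label{eq:X}
b_{ij}=a_{ij}-a_{jj},\qquad \ell_i=\sum_{j=0}^d b_{ij}x_j,\qquad X=\sum_{i=0}^d x_i\ell_i\,\frac{\partial}{\partial x_i}.
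\end{equation}
The \emph{relative coefficients} $b_{ij}$, $i\ne j$, determine the $a_{ij}$, and $b_{jj}=0$. If $x_0,\dots,x_d$ are read as homogeneous coordinates, then $\dd/\dd\tau=X/x_0$ on the functions of degree zero. Each set $J\subset\{0,\dots,d\}$ defines a \emph{subsystem}, obtained by setting $x_i=0$ for $i\notin J$.

Column $j$ is \emph{constant in $J$} if $b_{ij}$ has the same value for all $i\in J\setminus\{j\}$. The system is \emph{nested} if the species can be ordered as $i_0,\dots,i_d$ so that column $i_k$ is constant in $\{i_0,\dots,i_k\}$ for every $k$. In words, each species acts equally on all those that precede it.

\subsection{Previous results}

Maier (2013) gave the general solution of \eqref{eq:LV} when $d=3$, $a_{13}=a_{23}$ and the growth rates are equal. His new time is a rational function of $x_2/x_1$, and his formulas involve an incomplete beta function and one further quadrature. These are the systems that are nested in the order $1,2,3,0$. A new time had earlier been applied to ABC systems by Goriely (1992).

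In higher dimensions, van der Kamp, Quispel \& McLaren (2024) attached to each tree on $d$ vertices a family with $3d-2$ interaction parameters, and solved it by quadratures. Their systems are nested, since the column of a leaf is constant. Further families with many first integrals were found by van der Kamp (2024) and by van der Kamp, McLaren \& Quispel (2026).

The known negative results are of two kinds. The first kind concerns first integrals. In particular, Moulin Ollagnier (2001) determined the ABC systems that have a Liouvillian first integral of degree zero. The second kind concerns solutions in the original time, as in the model-theoretic study of the predator--prey equations by Duan \& Nagloo (2025). Neither kind answers our question. A change of time can turn non-classical solutions into classical ones, and example~\ref{ex:ABC} shows that complete integrability does not imply parametric integrability.

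\subsection{Overview of the results}

In \S\,2 every nested system is integrated by $d-1$ iterated quadratures. This is an elementary extension of the solutions of Maier and of van der Kamp \emph{et al.} It raises the number of interaction parameters from $3d-2$ to $d(d+3)/2-1$.

The main result is the converse, theorem~\ref{thm:main} in \S\,3: a system with a non-resonant subsystem is not parametrically integrable. It rules out all the new times \eqref{eq:newtime} at once, in every dimension and for all growth rates.

In \S\,4 we deduce that nestedness is necessary and sufficient for the generic member of any family defined by equalities, and that the parameter count of \S\,2 is optimal. Three-dimensional examples follow. Section~5 lists what remains open, and an appendix contains the differential algebra.

\section{Integration of nested systems}

Let the system be nested in the order $i_0,\dots,i_d$. Write $\beta_{kj}=b_{i_ki_j}$, and let $c_j$ be the common value of $\beta_{kj}$ for $k<j$. Put $u_k=x_{i_k}/x_{i_0}$ and $\dd t=x_{i_0}\dd\tau$. In the difference $\ell_{i_k}-\ell_{i_0}$ the species that come after $i_k$ cancel, so
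\begin{equation}\label{eq:tri}
\frac{\dd u_k}{\dd t}=u_k\Bigl(\beta_{k0}+\sum_{0<j<k}(\beta_{kj}-c_j)u_j-c_ku_k\Bigr),\qquad k=1,\dots,d.
\end{equation}
This is a triangular system of Bernoulli equations. Given constants $K_1,\dots,K_d$, define in turn
\begin{equation}\label{eq:rec}
E_k=\mathrm e^{\beta_{k0}t}\prod_{0<j<k}W_j^{\,\beta_{kj}-c_j},\qquad
Z_k=1+c_kK_k\int_0^tE_k\,\dd t,\qquad W_k=Z_k^{1/c_k},
\end{equation}
with $W_k=\exp(K_k\int_0^tE_k\,\dd t)$ if $c_k=0$. Then $K_kE_k/Z_k$ is the logarithmic derivative of $W_k$. Taking its own logarithmic derivative shows that it satisfies \eqref{eq:tri}, and its initial value is $K_k$. If species $0$ has position $s$ in the ordering, then $\dd\tau=u_s\,\dd t$. With the conventions $u_0=1$ and $W_0=\mathrm e^t$, we have proved the following.

\begin{theorem}\label{thm:nested}
Every nested system is parametrically integrable. Its solutions with $x_{i_0}\neq0$ are
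\begin{equation}\label{eq:sol}
x_{i_k}=u_k/u_s,\qquad \tau=\tau_0+\ln W_s,\qquad\text{where } u_k=K_kE_k/Z_k\quad(k\ge1).
\end{equation}
\end{theorem}

For a given ordering, the free parameters are the $d$ numbers $c_j$ and the $d(d+1)/2$ numbers $\beta_{kj}$ with $k>j$. There are $d(d+3)/2$ in all.

\begin{example}
The first integral in \eqref{eq:rec} is elementary. If $c_1\beta_{10}\neq0$, put $z=c_1u_1/\beta_{10}$, $p=\beta_{20}/\beta_{10}$ and $q=\beta_{21}/c_1$. Then $\dd z/\dd t=\beta_{10}z(1-z)$, and
\[
E_2\,\dd t\ \propto\ z^{p-1}(1-z)^{-p-q}\,\dd z .
\]
So the second integral is an incomplete beta function. For $d=3$ and the order $1,2,3,0$, the third integral gives $\tau$, and \eqref{eq:sol} is Maier's solution. For $d=4$, one more quadrature solves every system with a common growth rate and an interaction matrix
\[
\begin{pmatrix}
a_{11}&a_{12}&a_{13}&a_{14}\\
a_{21}&a_{22}&a_{13}&a_{14}\\
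a_{31}&a_{32}&a_{33}&a_{14}\\
a_{41}&a_{42}&a_{43}&a_{44}
\end{pmatrix}.
\]
Unequal growth rates occur when species $0$ is not last. The species that follow it may have any growth rates, but they do not act on their predecessors.
\end{example}

\section{Obstructions to parametric integration}

\subsection{Non-resonant subsystems}

Let $J$ contain at least three species, and let $V$ be the projective space with coordinates $x_j$, $j\in J$. In the chart $x_i\ne0$, the polynomial vector field $\delta=X/x_i$ generates the trajectories of the subsystem. Its zeros are the \emph{equilibria}. They are the points at which $\ell_j$ has the same value for all $j\in J$ with $x_j\neq0$. The eigenvalues of an equilibrium are defined up to a common factor. We call the equilibrium a \emph{rational node} if they are all positive integer multiples of one complex number, which may be zero.

At the vertex where only $x_l$ is non-zero, the eigenvalues are the $b_{il}$, $i\neq l$. For distinct $i,j,l\in J$ with $b_{ij}b_{ji}\neq0$, put
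\[
p=b_{li}/b_{ji},\qquad q=b_{lj}/b_{ij},\qquad z=b_{ij}x_j/(b_{ji}x_i),\qquad u=x_l/x_i .
\]
On the edge where only $x_i$ and $x_j$ are non-zero,
\begin{equation}\label{eq:edge}
\delta z=b_{ji}\,z(1-z),\qquad \delta\ln u=\delta\ln\bigl[z^p(1-z)^{1-p-q}\bigr].
\end{equation}
Hence at the equilibrium $z=1$, the ratio of the eigenvalue in the direction $l$ to the one along the edge is $1-p-q$.

The subsystem $J$ is \emph{non-resonant} if the following hold within $J$.
\begin{itemize}
\item[(N1)] No relative coefficient vanishes, and each column contains two whose ratio is not in $\Q$.
\item[(N2)] For each pair $i,j$ there is an $l$ such that $rp+sq\notin\Q$ for all distinct non-zero $r,s\in\Q$.
\item[(N3)] There are finitely many equilibria, and none is a rational node.
\end{itemize}

\begin{theorem}\label{thm:main}
A Lotka--Volterra system with a non-resonant subsystem is not parametrically integrable. More precisely, fix a new time \eqref{eq:newtime}, and let $k_0$ be the algebraic closure of the field generated by the $a_{ij}$, the $\gamma_i$ and the coefficients of $h$. Then no solution whose initial values are algebraically independent over $k_0$ is classical in $t$.
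\end{theorem}

As $k_0$ is countable, almost every initial point is of this kind, so the second statement implies the first. The proof occupies the rest of this section. We first pass to the subsystem. We then show that a classical solution forces a certain local involution, attached to a hyperplane, to be algebraic. Finally we show that no such involution is algebraic.

\subsection{Passage to a subsystem}

Let $h\neq0$ be a rational function of the $x_j$, $j\in J$, homogeneous of degree one, and let $L$ be a linear form in the same variables. Adjoin a variable $w$ with $Xw=Lw$, and put
\begin{equation}\label{eq:D}
G=\C(V)(w),\qquad D=X/(hw).
\end{equation}
Then $D$ is a derivation of $G$. We say that $J$ has \emph{property} (A) if, for some $h$ and $L$, the differential field $(G,D)$ is analysable in the sense of the appendix.

Suppose that a solution with initial values as in the theorem is classical. Homogenize the function $h$ of \eqref{eq:newtime} to degree one. Put $w=c\prod x_i^{\gamma_i}$, which is classical, and $L=\sum\gamma_i(\ell_i-\ell_0)$. Choose the constant $c$ so that the initial value of $w$ is transcendental over $k_0$ and the other initial values. This only rescales $t$. The field $k_0(x(t),w(t))$ with the derivation $\dd/\dd t$ is then isomorphic to the rational function field $k_0(x,w)$ with the derivation $D$. By fact (F2) of the appendix it is analysable, and it remains so when scalars are extended to $\C$. Thus $\{0,\dots,d\}$ has property (A).

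Next, \emph{property} (A) \emph{passes from $J$ to $J'=J\setminus\{j\}$}. Fix $i\in J'$ and put $u=x_j/x_i$. Write $h=u^N(h_0+O(u))$, where $h_0\neq0$ involves only the species in $J'$. Substitute $\varepsilon u$ for $u$ and multiply $D$ by the constant $\varepsilon^N$. The resulting derivation of $G(\varepsilon)$ is analysable over $\C(\varepsilon)$, and it has no pole at $\varepsilon=0$. Its value there is
\[
D_0=X_0/(h_0u^Nw),
\]
where $X_0$ is obtained by setting $x_j=0$ in the forms $\ell_k$ and $L$. By lemma~\ref{lem:deg}, $(G,D_0)$ is analysable. The variable $w'=u^Nw$ satisfies $X_0w'=L'w'$, with $L'$ a linear form in the species of $J'$. So $w'$ and the ratios of these species generate a differential subfield of the form \eqref{eq:D}. It is analysable by (F2), as claimed.

It therefore suffices to obtain a contradiction from the assumption that \emph{$J$ is non-resonant and has property} (A). We make this assumption until the end of \S\,3.

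\subsection{Poles of the time transformation}

Let $k$ be the last proper member of an analysis of $G$. By (F1), $G$ is finite over a differential subfield $G'\supset k$, and there is an extension $k^*$ of $k$ such that $G'k^*$ is generated over $k^*$ by constants. We may replace $k^*$ by its algebraic closure.

The constants of $G'k^*$ form the function field of a normal projective variety over the constants of $k^*$. They are linearly disjoint from $k^*$ over the latter (Kolchin 1973). Extending scalars to $k^*$ therefore gives a normal projective model of $G'k^*$, all of whose local rings are preserved by $D$. Let $\Phi$ be its normalization in $Gk^*$.

Call a non-trivial valuation $v$ of $G$ \emph{admissible} if it comes from a prime divisor of $\Phi$. It is divisorial (see the appendix), and we normalize its value group to $\mathbb Z$. Two properties will be used.
\begin{itemize}
\item[(i)] $D$ has no pole along the divisor that an admissible $v$ defines for $G'$.
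\item[(ii)] If $f\in G$ and $v(f)\ge0$ for all admissible $v$, then $f\in k$.
\end{itemize}
The first holds by construction. For the second, $f$ has no pole on the normal projective variety $\Phi$, so it lies in $k^*\cap G=k$.

We shall apply (ii) to the functions
\[
f_j=x_j/(hw),\qquad j\in J .
\]
Note that $\delta=X/x_i=D/f_i$. The field $G$ is the function field of $Z=V\times\PP^1$, with $w$ as the coordinate on $\PP^1$. Where $x_i\ne0$, the field $\delta$ is holomorphic on $Z$, and it is tangent to $w=0$ and $w=\infty$.

The following lemma is a form of the known relation between rational nodes and non-canonical singularities of foliations (McQuillan \& Panazzolo 2013).

\begin{lemma}\label{lem:node}
Let $Y$ be a smooth model of $G$ with a morphism $\Psi\colon Y\to V$. Let $E\subset Y$ be a prime divisor whose general point maps into the chart $x_i\neq0$. Then $\delta$ does not vanish along $E$.
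\end{lemma}

\begin{proof}
Suppose that it does. Then $\Psi(E)$ consists of equilibria, so by (N3) it is a single point $P$. Take local coordinates $(y,\pi)$ at a general point $Q$ of $E$, with $E=\{\pi=0\}$. Write $\mm_P$ and $\mm_Q$ for the maximal ideals.

Since $\Psi$ is dominant, some maximal minor $\Delta$ of $\dd\Psi$ has finite order $N$ at $Q$. By Cramer's rule, $\Delta$ times any partial derivative of a function $f$ is a holomorphic combination of the partial derivatives of $f\circ\Psi$. Hence
\begin{equation}\label{eq:chev}
f\in\mm_P\ \text{ and }\ f\circ\Psi\in\mm_Q^{N+2}\quad\Longrightarrow\quad f\in\mm_P^2 .
\end{equation}
On $Y$ we have $\delta=\pi\xi$ with $\xi$ holomorphic. Let $c$ be the value of $\xi\pi$ at $Q$. Then $\delta(\pi^ny^\alpha)$ equals $nc\,\pi^ny^\alpha$, plus terms of higher degree, plus terms of the same degree with a higher power of $\pi$. So some polynomial $\chi$, with roots among $c,2c,\dots,(N+1)c$, has the property that $\chi(\delta)$ maps the ideal $(\pi)$ into $\mm_Q^{N+2}$. As $\Psi^*\mm_P\subset(\pi)$, \eqref{eq:chev} gives $\chi(\delta)\mm_P\subset\mm_P^2$. Thus $P$ is a rational node, contrary to (N3).
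\end{proof}

\begin{lemma}\label{lem:pole}
Let $v$ be admissible, and suppose that $\mu=-\min_jv(f_j)$ is positive. Then $v$ is the order along $R\times\PP^1$, where $R\subset V$ is a component of $h=0$ that is not invariant. The ramification index of $v$ over $G'$ is $\mu+1$, and $D$ is transversal to the corresponding divisor of $G'$.
\end{lemma}

\begin{proof}
Choose $i$ with $v(f_i)=-\mu$, so that $v(x_j/x_i)\ge0$ for all $j$. Take smooth models $Y$ of $G$ and $Y'$ of $G'$ on which $v$ defines divisors $E$ and $E'$, with morphisms from $Y$ to $Y'$ and to $Z$. At a general point of $E$, in suitable coordinates, the map to $Y'$ is $(y,\pi)\mapsto(y,\pi^e)$. By (i),
\[
\delta=(\text{unit})\cdot\Bigl(\pi^{\mu}\,\alpha\cdot\partial_y+\pi^{\mu+1-e}\,\beta\,\partial_\pi\Bigr),
\]
where $\alpha$ and $\beta$ are holomorphic in $(y,\pi^e)$. If $\beta$ vanished on $E$, or if $\mu\ge e$, then $\delta$ would vanish along $E$. By lemma~\ref{lem:node}, $\beta$ is therefore a unit and $\mu\le e-1$. In particular $D$ is transversal to $E'$.

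Let $H$ be the image of $E$ in $Z$. Among the functions that are regular at a general point of $H$ and vanish on $H$, let $g$ have the least valuation. Then $v(\delta g)=v(g)+\mu-e<v(g)$, so $\delta g$ does not vanish on $H$. Thus $\delta$ is non-zero and transversal to $H$ at a general point.

The integral curves of $\pi^{e-1-\mu}\delta$ that cross $E$ fill an open set. Their images in $Z$ lie on local integral curves of $\delta$ through points of $H$. Hence $H$ has codimension one and $v$ is the order along $H$. Now $v(g)=1$ and $v(\delta g)=0$, which gives $e=\mu+1$. Finally, $H$ is not invariant, so it is neither $w=0$ nor $w=\infty$. Since $f_i$ has a pole on $H$, it has the stated form.
\end{proof}

\subsection{Reduction to a hyperplane}

Let $\mathcal R$ be the finite set of hypersurfaces $R$ that arise in lemma~\ref{lem:pole}, and write $\mu_R$ for the corresponding values of $\mu$. This set is not empty. Otherwise (ii) would put every $f_j$ in $k$, hence also every ratio $x_j/x_i$ and $w$, and then $k=G$. We now show that
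\begin{equation}\label{eq:bound}
\sum_{R\in\mathcal R}\mu_R\deg R\le1 .
\end{equation}

First, \emph{the general trajectory in $V$ is not an algebraic curve}. In the chart $x_l=1$ put $x_i=\varepsilon y_i$. Then
\begin{equation}\label{eq:blow}
\delta y_i=y_i\Bigl(b_{il}+\varepsilon\sum_{j\neq l}(b_{ij}-b_{lj})y_j\Bigr).
\end{equation}
At $\varepsilon=0$ the solutions are $y_i\mathrm e^{b_{il}s}$. By (N1), the general one lies on no algebraic curve. The first part of lemma~\ref{lem:deg} gives the same conclusion for the original field.

We use a theorem of Bogomolov \& McQuillan (2016), in the form proved by Kebekus, Sol\'a Conde \& Toma (2007, theorem~1). \emph{Let $\mathcal T$ be a foliation on a smooth complex projective variety, regular along a complete curve $\Gamma$. If $\mathcal T|_\Gamma$ is ample, then the leaves through the points of $\Gamma$ are algebraic.}

Let $Z'$ be a smooth projective model of $G'$. The generically finite rational map $\varphi\colon Z\dashrightarrow Z'$ contracts only finitely many divisors, and after blowing up $Z'$ we may assume that it contracts none. Let $\mathcal T$ be the foliation of $Z'$ defined by $D$. Outside a subset of $Z$ of codimension two, $\varphi$ is a morphism into the regular locus of $\mathcal T$.

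Because $X$ is quadratic, it is a map $\mathcal O(-1)\to T_Z$, where $\mathcal O(-1)$ is pulled back from $V$. Composing it with $\dd\varphi$ gives a non-zero map $\mathcal O(-1)\to\varphi^*\mathcal T$. This map vanishes to order $\mu_R$ along $R\times\PP^1$, since $\delta=D/f_i$ and $D$ generates $\mathcal T$ there by lemma~\ref{lem:pole}. A general complete intersection curve $\Gamma\subset Z$ avoids the subset of codimension two, and so
\[
\deg\varphi^*\mathcal T|_\Gamma\ \ge\ \Bigl(\sum_R\mu_R\deg R-1\Bigr)\deg\mathcal O(1)|_\Gamma .
\]
If \eqref{eq:bound} failed, $\mathcal T$ would be ample on $\varphi(\Gamma)$. Such curves cover a dense open subset of $Z'$. The general trajectory would then be algebraic in $Z'$, hence in $Z$ and in $V$, which it is not. This proves \eqref{eq:bound}.

Thus $\mathcal R$ consists of a single non-invariant hyperplane
\[
R=\{\rho=0\},\qquad \rho=\sum_{j\in J}\rho_jx_j ,
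\]
with $\mu_R=1$ and $e=2$. The zero of $\rho$ cancels the only admissible pole of the $f_j$. So $\rho/(hw)\in k$ by (ii), and \emph{the derivation $X/\rho$ preserves $G'$}.

\subsection{The involution of a hyperplane}

At a point of $R$ where $X\rho\ne0$, take coordinates $(y,s)$ on $V$ in which $\delta=\partial_s$ and $R=\{s=0\}$. The time of the vector field $X/\rho$, measured from $R$, is
\[
T=\int_0^s(\rho/x_i)\,\dd s=s^2\cdot(\text{unit}).
\]
There is a unique holomorphic germ $\sigma\ne\mathrm{id}$ that preserves $y$ and $T$. It is an involution, it fixes $R$ pointwise, and it maps each nearby trajectory to itself. These germs fit together along the connected set $R\setminus\{X\rho=0\}$.

\emph{Under our assumption, $\sigma$ is algebraic.} Near a general point of $R\times\PP^1$, the map $\varphi$ is a double cover. Its local deck transformation preserves every element of $G'$, so it is algebraic and it preserves $X/\rho$. It also fixes $R\times\PP^1$ pointwise. It therefore preserves each trajectory that crosses this hypersurface, and the time $T$ along it. Hence it projects to $\sigma$. By analytic continuation, $\sigma$ is algebraic at every point of $R\setminus\{X\rho=0\}$.

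We now show that this is impossible. Two elementary facts are needed. A holomorphic germ that is algebraic remains algebraic on restriction to a linear subspace. Also, if $f$ is non-constant and both $f$ and $f^\kappa$ are algebraic, then $\kappa\in\Q$, as one sees by comparing the residues of their logarithmic differentials. Let $S=\{j:\rho_j\ne0\}$.

\emph{Case 1: $\rho_ib_{ij}+\rho_jb_{ji}\ne0$ for some $i,j\in S$.} Then $R$ crosses the edge $\{i,j\}$ transversally at a point $z=z_0\ne0,1,\infty$. By \eqref{eq:edge}, on the edge,
\[
\dd T\ \propto\ \frac{(z-z_0)\,\dd z}{z(1-z)}=-\dd\bigl[z_0\ln z+(1-z_0)\ln(1-z)\bigr].
\]
The functions $f=\sigma(z)/z$ and $g=(1-\sigma(z))/(1-z)$ are algebraic and non-constant, and they equal $1$ at $z_0$. The invariance of $T$ gives $g=f^\kappa$ with $\kappa=z_0/(z_0-1)$. So $\kappa$ is rational, and $\kappa\ne0,1$.

Let $l$ be any third species and $u=x_l/x_i$. Since $\sigma$ moves points along trajectories, $(u\circ\sigma)/u$ is holomorphic, and by \eqref{eq:edge} its restriction to the edge is
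\[
f^{\,p}g^{1-p-q}=f^{\,p+\kappa(1-p-q)} .
\]
This function is algebraic, so $(1-\kappa)p-\kappa q\in\Q$. The numbers $1-\kappa$ and $-\kappa$ are distinct non-zero rationals. As $l$ was arbitrary, this contradicts (N2).

\emph{Case 2: $\rho_ib_{ij}+\rho_jb_{ji}=0$ for all $i,j\in S$.} Then
\[
X\rho=\sum_{l\notin S}x_l\sum_{i\in S}\rho_ib_{il}x_i .
\]
Since $R$ is not invariant, there is an $l\notin S$ for which the $b_{il}$, $i\in S$, are not all equal. Use the variables of \eqref{eq:blow}, in which $\rho=\varepsilon\sum\rho_iy_i$. Choose $y^0$ with
\[
\sum\rho_iy_i^0=0,\qquad \sum\rho_ib_{il}y_i^0\neq0 .
\]
Apply the construction of $\sigma$ to the field \eqref{eq:blow} and the function $\sum\rho_iy_i$, with $\varepsilon$ as a parameter. This gives an involution that is holomorphic in $(y,\varepsilon)$ near $(y^0,0)$. For $\varepsilon\neq0$ it equals $\sigma(\varepsilon y)/\varepsilon$, so it is algebraic.

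Its restriction to $\varepsilon=0$ is then algebraic too. This restriction has the form $y_i\mapsto y_i\,\mathrm e^{b_{il}s(y)}$, where $s(y)$ vanishes on $\sum\rho_iy_i=0$ but not identically. Thus all the functions $\mathrm e^{b_{il}s(y)}$ are algebraic and non-constant. Any two relative coefficients in column $l$ therefore have a rational ratio, which contradicts (N1).

This completes the proof of theorem~\ref{thm:main}.\qed

\section{Classification and examples}

\subsection{Families defined by equalities}

A \emph{pattern} is a set of conditions $b_{ij}=b_{kj}$, each relating two relative coefficients in the same column. In terms of \eqref{eq:LV}, each condition says that two growth rates are equal, that one species acts equally on two others, or that an interaction $a_{ij}$ with $i\neq j$ is absent. A pattern divides each column into blocks and leaves one free parameter for each block. Call a member of the pattern \emph{generic} if these parameters are algebraically independent over $\Q$. Almost every member, real or complex, is generic.

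\begin{theorem}\label{thm:iff}
A generic member of a pattern, in any dimension, is parametrically integrable if and only if it is nested.
\end{theorem}

\begin{proof}
Sufficiency is theorem~\ref{thm:nested}. For necessity, delete a species whose column is constant among the remaining species, and repeat. If the system is not nested, the process stops at a set $J$ of at least three species with no constant column. By theorem~\ref{thm:main} it is enough to show that $J$ is non-resonant.

Condition (N1) is clear. Given $i$ and $j$, choose $l$ with $b_{li}\ne b_{ji}$. Then $p$ is transcendental over $\Q(q)$, which gives (N2).

For (N3), consider the equilibria with a given support $S\subset J$, and fix $j\in S$. They satisfy the $|S|-1$ linear equations $\ell_k=\ell_j$, $k\in S$. Consider the special member of the pattern in which column $j$ takes, within $J$, the two values $1$ and $\sqrt2$, while all the other relative coefficients equal $1$. In the chart $x_j=1$ its equations are
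\[
\delta x_k=x_k(b_{kj}-x_k).
\]
For this member the linear equations have a unique solution, and its eigenvalues are $\pm b_{kj}$. Two of them have an irrational ratio, so it is not a rational node.

The solution is therefore unique for the generic member also. It depends rationally on the parameters and is regular at the special member. Now fix positive integers $n_1,n_2,\dots$. The eigenvalues $\lambda$ have the form $n_1c,n_2c,\dots$ exactly when
\[
e_m(\lambda)\,e_1(n)^m=e_m(n)\,e_1(\lambda)^m\quad\text{for all }m,
\]
where $e_m$ is the $m$th elementary symmetric function. These are rational identities in the parameters, with coefficients in $\Q$. If they held for a generic member, they would hold for the special one. Hence (N3) holds.
\end{proof}

\subsection{The number of parameters}

The next result needs no assumption of genericity or non-resonance.

\begin{theorem}
If a system is parametrically integrable and none of its relative coefficients vanishes, then at most $d(d+3)/2$ of its coefficients are algebraically independent over $\Q$. So no algebraic family of such systems has larger dimension than the nested families.
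\end{theorem}

\begin{proof}
Non-resonance is unaffected by rescaling the variables, which rescales the columns. For three species $j,k,l$ it thus depends only on the ratios
\[
b_{jl}/b_{kl},\qquad b_{lj}/b_{kj},\qquad b_{lk}/b_{jk}.
\]
By the preceding proof it holds when they are algebraically independent. By theorem~\ref{thm:main}, they are therefore dependent for every triple.

Let $K$ be the field generated by the relative coefficients among $n$ species, and add one more species $l$. For any two of the old species $j,k$, the four numbers $b_{jl},b_{lj},b_{kl},b_{lk}$ are algebraically dependent over $K$. If some pair $(b_{jl},b_{lj})$ is independent over $K$, adjoin it first. Each other pair then raises the transcendence degree by at most one. If no pair is independent, every pair raises it by at most one. The total increase is at most $n+1$, and $\sum_{n=1}^d(n+1)=d(d+3)/2$.
\end{proof}

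\subsection{Three-dimensional systems}

\begin{example}\label{ex:ABC}
Consider the ABC systems with $ABC=-1$. In scaled variables they are
\[
\dot x_1=x_1(\lambda_3x_2-\lambda_2x_3),\quad
\dot x_2=x_2(\lambda_1x_3-\lambda_3x_1),\quad
\dot x_3=x_3(\lambda_2x_1-\lambda_1x_2),
\]
with all $\lambda_i\ne0$. Each is completely integrable, with first integrals $H=x_1+x_2+x_3$ and $\prod x_i^{\lambda_i}$. We claim that \emph{it is parametrically integrable if and only if $\lambda_1,\lambda_2,\lambda_3$ are linearly dependent over $\Q$}.

Suppose that they are independent, and take $J=\{1,2,3\}$. On the edge $\{1,2\}$ we have $p=-\lambda_2/\lambda_3$ and $q=-\lambda_1/\lambda_3$, and similarly on the other edges. So (N1) and (N2) hold, and no boundary equilibrium is a rational node. The only interior equilibrium is $x=\lambda$. Its eigenvalues are $\pm\omega$, with $\omega^2=-\lambda_1\lambda_2\lambda_3(\lambda_1+\lambda_2+\lambda_3)\neq0$. Hence theorem~\ref{thm:main} applies. One such case is $\lambda=(1,\sqrt2,\sqrt3)$.

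Suppose instead that $\lambda\propto m+\theta n$, where $m$ and $n$ are linearly independent integer vectors. The functions $f=\prod(x_i/H)^{m_i}$ and $t=\prod(x_i/H)^{n_i}$ are algebraically independent, and $ft^\theta$ is a first integral. So along a general trajectory the $x_i$ are algebraic in $t$ and $t^\theta$. Most of these systems are not nested, so an arithmetical hypothesis is really needed in theorem~\ref{thm:main}.
\end{example}

\begin{example}
The system of May \& Leonard (1975) has equal growth rates and a circulant interaction matrix with first row $(-1,-\alpha,-\beta)$. Maier integrated the case $\alpha=\beta$. Let $\alpha$ and $\beta$ be real with $\beta\neq1$, and suppose that $\kappa=(1-\alpha)/(1-\beta)$ is neither rational nor a quadratic irrational.

Take $J=\{1,2,3\}$. On each edge $\{p,q\}=\{\kappa,1/\kappa\}$, so (N1) and (N2) hold, and $1-p-q$ is irrational. The only interior equilibrium is $(1,1,1)$. Its eigenvalues are $(1-\alpha)\zeta+(1-\beta)\bar\zeta$ and the complex conjugate, where $\zeta=\mathrm e^{2\pi\mathrm i/3}$. They are distinct and have the same modulus, so (N3) holds. The system is therefore not parametrically integrable.
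\end{example}

\begin{example}
Maier's case $\mathrm{II}_3$ is defined by
\[
a_{10}=a_{20},\qquad a_{13}=a_{23},\qquad a_{30}a_{13}=a_{10}a_{33}.
\]
All these systems have a Darboux first integral, but his general solution requires equal growth rates. This restriction cannot be removed in general. Assume that $a_{10}a_{11}a_{13}\neq0$, and that $\nu=a_{30}/a_{10}$ and $\eta=1-a_{31}/a_{11}$ are algebraically independent.

Take $J=\{0,1,3\}$. On its three edges, $(p,q)$ equals
\[
(\nu,\ \eta),\qquad (1/\nu,\ 1-1/\nu),\qquad (1/\eta,\ \nu/(\nu-1)).
\]
So (N1) and (N2) hold. The ratios $1-p-q$ are irrational, zero and irrational, respectively. An interior equilibrium would satisfy $(a_{31}-\nu a_{11})x_1=0$, which is impossible because $1-\eta\ne\nu$. Hence (N3) holds, and the system is not parametrically integrable.
\end{example}

\section{Summary and final remarks}

Nested systems are solved in every dimension by \eqref{eq:sol}. Among the generic members of families defined by equalities, they are the only systems that a new time \eqref{eq:newtime} can make classical. A specific system can be tested by checking (N1)--(N3) on any of its subsystems.

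Three questions remain open here. The first is to classify the systems that are not nested and whose subsystems are all resonant. They include the systems with rational coefficients that are not nested, and example~\ref{ex:ABC} shows that some are parametrically integrable. The second is whether theorem~\ref{thm:main} holds for new times more general than \eqref{eq:newtime}, such as those with $h$ algebraic. The third concerns larger classes of functions. Inverses of classical functions and Painlev\'e transcendents are not classical in general, and the theorem says nothing about solutions that use them.

The degree bound \eqref{eq:bound} rests on the positivity of the canonical bundle of a foliation. This bundle has also been used to study vector fields with single-valued solutions (Guillot 2019). The reduction to a hyperplane makes little use of the Lotka--Volterra form, so it may apply to other quadratic systems.

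\setcounter{section}{0}
\renewcommand\thesection{\Alph{section}}
\section*{Appendix: Classical functions and analysable fields}
\refstepcounter{section}

Fields here are finitely generated over a base field of constants, usually $\C$. For a differential field $K$, let $\td K$ be its transcendence degree over its own constants. If $K$ is the function field of a variety with a vector field, $\td K$ is the dimension of the Zariski closure of a very general trajectory. It is unchanged by algebraic extension, and it cannot increase on passing to a differential subfield.

Let $k$ be a differential subfield that is algebraically closed in $K$. Write $K^{(N)}$ for the fraction field of the $N$-fold tensor power of $K$ over $k$. For another differential extension $k^*$ of $k$, write $Kk^*$ for the fraction field of $K\otimes_kk^*$. We use two standard facts from the model theory of differential fields (Pillay 1996, ch.~7; Nagloo \& Pillay 2017, appendix; Jin 2018, \S\,2). For algebraic treatments see Nishioka (1989) and Kumbhakar \& Srinivasan (2025).

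\begin{itemize}
\item[(F1)] \emph{The following are equivalent, and $K/k$ is then called almost internal.}
\begin{itemize}
\item[(a)] \emph{The numbers $\td K^{(N)}$ are bounded.}
\item[(b)] \emph{$K$ is finite over a differential subfield $K'\supset k$ such that, for some finitely generated differential extension $k^*$ of $k$, the field $K'k^*$ is generated over $k^*$ by constants.}
\end{itemize}
\end{itemize}
Indeed, (b) bounds $\td K^{(N)}$ by the transcendence degree of $k^*$. If (a) holds, then $\td K^{(N+1)}=\td K^{(N)}$ for some $N$. The last copy of $K$ is then algebraic over the first $N$ copies and the constants, which is the usual definition of almost internality. Lemma~2.2 of Jin (2018) gives an internal extension with the same algebraic closure as $K$, and symmetric functions of its conjugates over $K$ generate $K'$.

An \emph{analysis} of $K$ is a finite chain of differential subfields from the base field to $K$, each algebraically closed in $K$, whose steps are almost internal. The field is \emph{analysable} if it has an analysis.

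\begin{itemize}
\item[(F2)] \emph{A differential subfield of an analysable field is analysable. So is a differential field that lies in a tower of algebraic extensions, extensions by constants, and strongly normal extensions. In particular, a finitely generated differential field of classical functions is analysable.}
\end{itemize}

A valuation is \emph{divisorial} if it is the order along a prime divisor of some model. Equivalently, its residue field has transcendence degree one less than the field itself. By Abhyankar's inequality, its restriction to a subfield is trivial or divisorial. The next lemma is in the spirit of Ziglin's lemma on first integrals (Ziglin 1982) and of the specialization theorem of Casale \& Davy (2022).

\begin{lemma}\label{lem:deg}
Let $D_\varepsilon$ be a derivation of $G(\varepsilon)$, trivial on $\C(\varepsilon)$, with no pole at $\varepsilon=0$. Let $D_0$ be the derivation of $G$ obtained there. Then $\td(G,D_0)\le\td(G(\varepsilon),D_\varepsilon)$. If $(G(\varepsilon),D_\varepsilon)$ is analysable over $\C(\varepsilon)$, then $(G,D_0)$ is analysable.
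\end{lemma}

\begin{proof}
Let $K\supset\C(\varepsilon)$ be a differential field in which $\varepsilon$ is a constant. Suppose that it has a divisorial valuation with uniformizer $\varepsilon$, whose ring is preserved by the derivation. Let $\bar K$ be the residue field. The valuation is divisorial on the constants of $K$, and their residues are constants of $\bar K$. Hence
\begin{equation}\label{eq:semi}
\td\bar K\le\td K .
\end{equation}
Taking $K=G(\varepsilon)$ proves the first assertion.

The residue fields of the members of an analysis of $G(\varepsilon)$ form a chain of differential fields from $\C$ to $G$. Let $k\subset K$ be consecutive members of the analysis. The valuation is divisorial on both, with uniformizer $\varepsilon$. They therefore have models $Y\to B$ over the $\varepsilon$-line with the following properties: both maps are smooth, the fibres $\varepsilon=0$ have function fields $\bar K$ and $\bar k$, and the derivation is regular.

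Consider the component of the $N$-fold fibre power of $Y$ over $B$ that contains the diagonal. It is smooth over the $\varepsilon$-line, the derivation is regular on it, and its function field is $K^{(N)}$. One component of its fibre $\varepsilon=0$ has function field $\bar K^{(N)}$, formed over the algebraic closure of $\bar k$ in $\bar K$. By \eqref{eq:semi}, $\td\bar K^{(N)}\le\td K^{(N)}$, and the right side is bounded. Replacing each residue field by its algebraic closure in $G$ preserves these bounds. By (F1), the resulting chain is an analysis of $G$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bogomolov, F. \& McQuillan, M. 2016 Rational curves on foliated varieties. In \emph{Foliation theory in algebraic geometry}, pp.~21--51. Springer.
\item Brenig, L. \& Goriely, A. 1989 Universal canonical forms for time-continuous dynamical systems. \emph{Phys. Rev. A} \textbf{40}, 4119--4122.
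\item Casale, G. \& Davy, D. 2022 Sp\'ecialisation du groupo\"\i de de Galois d'un champ de vecteurs. \emph{Ann. Inst. Fourier} \textbf{72}.
\item Duan, Y. \& Nagloo, J. 2025 Algebraic independence of the solutions of the classical Lotka--Volterra system. Preprint.
\item Goriely, A. 1992 Investigation of Painlev\'e property under time singularities transformations. \emph{J. Math. Phys.} \textbf{33}, 2728--2742.
\item Guillot, A. 2019 Meromorphic vector fields with single-valued solutions on complex surfaces. \emph{Adv. Math.} \textbf{354}, 106742.
\item Jin, R. 2018 Constructing types in differentially closed fields that are analysable in the constants. \emph{J. Symb. Log.} \textbf{83}, 1413--1433. arXiv:1708.01633.
\item Kebekus, S., Sol\'a Conde, L. \& Toma, M. 2007 Rationally connected foliations after Bogomolov and McQuillan. \emph{J. Algebraic Geom.} \textbf{16}, 65--81.
\item Kolchin, E. R. 1973 \emph{Differential algebra and algebraic groups}. Academic Press.
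\item Kumbhakar, P. \& Srinivasan, V. R. 2025 Differential subfields of strongly normal extensions and algebraic differential equations. arXiv:2507.16435.
\item Maier, R. S. 2013 The integration of three-dimensional Lotka--Volterra systems. \emph{Proc. R. Soc. A} \textbf{469}, 20120693.
\item May, R. M. \& Leonard, W. J. 1975 Nonlinear aspects of competition between three species. \emph{SIAM J. Appl. Math.} \textbf{29}, 243--253.
\item McQuillan, M. \& Panazzolo, D. 2013 Almost \'etale resolution of foliations. \emph{J. Differential Geom.} \textbf{95}, 279--319.
\item Moulin Ollagnier, J. 2001 Liouvillian integration of the Lotka--Volterra system. \emph{Qual. Theory Dyn. Syst.} \textbf{2}, 307--358.
\item Nagloo, J. \& Pillay, A. 2017 On algebraic relations between solutions of a generic Painlev\'e equation. \emph{J. Reine Angew. Math.} \textbf{726}, 1--27.
\item Nishioka, K. 1989 General solutions depending algebraically on arbitrary constants. \emph{Nagoya Math. J.} \textbf{113}, 1--6.
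\item Pillay, A. 1996 \emph{Geometric stability theory}. Oxford University Press.
\item Umemura, H. 1988 On the irreducibility of the first differential equation of Painlev\'e. In \emph{Algebraic geometry and commutative algebra}, vol.~II, pp.~771--789. Kinokuniya.
\item van der Kamp, P. H. 2024 Hypergraphs and Lotka--Volterra systems with linear Darboux polynomials. arXiv:2411.18264.
\item van der Kamp, P. H., McLaren, D. I. \& Quispel, G. R. W. 2026 Liouville integrable Lotka--Volterra systems. arXiv:2604.01743.
\item van der Kamp, P. H., Quispel, G. R. W. \& McLaren, D. I. 2024 Trees and superintegrable Lotka--Volterra families. \emph{Math. Phys. Anal. Geom.} \textbf{27}. arXiv:2311.15169.
\item Ziglin, S. L. 1982 Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I. \emph{Funct. Anal. Appl.} \textbf{16}, 181--189.
\end{list}

\end{document}
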